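\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\enc}{enc}

\begin{document}

\title{On the diameter of global minimizers of repulsive-attractive power-law interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of optimal configurations of $n$ particles in $\R^d$ for the potential $|z|^\gamma/\gamma-|z|^\alpha/\alpha$, $\gamma>\alpha$. We find the exact order of their diameter for all $\gamma\geq-d$, and for $\gamma$ slightly below $-d$. The diameter is bounded independently of $n$ if and only if $\alpha>-d$. In every dimension we obtain H-stable potentials of Lennard-Jones type whose minimizers have diameter of order $n^{1/d}$. For the remaining exponents and $d\geq3$ we prove a sublinear bound, which is $O(n^{17/18+\varepsilon})$ for the classical Lennard-Jones clusters.
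\end{abstract}

\section{Introduction}

To a probability measure $\mu$ on $\R^d$, and to a configuration $X=(x_1,\dots,x_n)$ of points of $\R^d$, we associate the energies
\[
E[\mu]=\frac12\iint W(x-y)\,d\mu(x)d\mu(y),\qquad E(X)=\sum_{i\neq j}W(x_i-x_j).
\]
The potential is the power law
\[
W(z)=w(|z|)=k_\gamma(|z|)-k_\alpha(|z|),\qquad \gamma>\alpha,
\]
where $k_\eta(r)=r^\eta/\eta$, $k_0(r)=\log r$, and $W(0)=+\infty$ if $\alpha\leq0$. The function $w$ decreases on $(0,1]$ and increases on $[1,\infty)$. Such potentials serve as models for flocks when the repulsion is mild, and for atomic clusters when it is strong. The Lennard-Jones potential is the case $d=3$, $\alpha=-12$, $\gamma=-6$.

Carrillo, Chipot and Huang~\cite{CCH} showed that the infimum $I_n$ of $E(X)$ is always attained. Their main theorem bounds the diameter of the minimizers independently of $n$ when $\alpha\geq1$. For $d=1$ they also proved the lower bound $cn^{1+2/\alpha}$ when $\alpha<-2$ and $\gamma<0$, asked for a uniform bound when $-1<\alpha<1$, and observed spreading numerically when $\alpha\leq-1$. Compactly supported continuum minimizers for all $\alpha>-d$ were then obtained in~\cite{CCP}. Ca\~nizo and Patacchini~\cite{CP} extended the uniform discrete bound to $\alpha>0$ if $d\leq2$, and to $\alpha>2-d$, $\alpha\ne0$, if $d\geq3$. They expected it to hold for all $\alpha>-d$. In that range, Carazzato, Pratelli and Topaloglu~\cite{CPT} proved weak subsequential convergence of discrete minimizers to continuum ones, which does not control the diameter. The exponent $\gamma=2$ is special, because the attraction then acts as an external field and the theory of confined Riesz gases applies~\cite{PS,HLSS}.

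Much less is known when $\gamma<-d$. The potential is then H-stable, that is, $I_n\geq-Cn$. One expects the \emph{formation of a macroscopic object}: after a dilation by $n^{-1/d}$, the empirical measures of the minimizers should converge along subsequences to bounded, compactly supported probability densities. This problem was posed by Blanc and Lewin~\cite{BL}. It has been treated for some short-range planar potentials~\cite{AFS}, and the review~\cite{CRL} reports no result for $d\geq3$. Related continuum limits for hard spheres with attractive tails are derived in~\cite{KP}. For Lennard-Jones clusters, the best upper bounds on the diameter that we know have the form $n-\Theta(\sqrt n)$, see~\cite{KuS,Le}.

Our aim is to compare the diameter of an arbitrary minimizer $X$ with
\begin{equation}\label{eq:Dn}
D_n=\begin{cases}
1, & \alpha>-d,\\
(\log n)^{\frac1{\gamma-\alpha}}, & \alpha=-d,\\
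n^{\frac{-\alpha-d}{d(\gamma-\alpha)}}, & \alpha<-d<\gamma,\\
n^{\frac1d}(\log n)^{-\frac1{\gamma-\alpha}}, & \gamma=-d,\\
n^{\frac1d}, & \gamma<-d.
\end{cases}
\end{equation}
We show that $\diam X\geq cD_n$ for all exponents. We prove the matching bound $\diam X\leq CD_n$ for all $\gamma\geq-d$, and also for $-d-\varepsilon_0<\gamma<-d$ with some $\varepsilon_0=\varepsilon_0(d,\alpha)>0$ (Theorems~\ref{thm:long} and~\ref{thm:crit}). This settles the confinement question of~\cite{CCH}, and that of~\cite{CP} for power laws. It also proves the formation of a macroscopic object for a range of H-stable potentials in every dimension. For smaller $\gamma$ and $d\geq2$ we do not reach the order $n^{1/d}$, but for $d\geq3$ we gain a power of $n$ over the linear bound (Theorem~\ref{thm:LJ}).

Section 2 treats $\gamma>-d$ by moving one particle at a time. Section 3 treats $\gamma\leq-d$, where whole groups of particles must be moved. There the sharp bound comes from reflections and strict subadditivity, and the sublinear bound from bending many copies of a thin minimizer until they touch. Section 4 discusses one dimension and the cases left open.

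\section{Diameter of global minimizers for $\gamma>-d$}

Throughout the paper, minimizers are global, and $c,C$ are positive constants depending only on $d,\alpha,\gamma$. We write $s=-\alpha$ when $\alpha<0$, and $t=-\gamma$ when $\gamma<0$. The first lemma holds for all exponents. Its sliding argument comes from~\cite{CCH}.

\begin{lem}\label{lem:gap}
Let $X$ be a minimizer with $n\geq2$ particles. In the projection of $X$ on any line, consecutive points are at distance at most $1$. Moreover $1\leq\diam X\leq n-1$.
\end{lem}
\begin{proof}
If a gap is longer than $1$, translate the particles on one side until it has length $1$. The distances across the gap decrease and remain at least $1$, so the energy decreases. This proves the first claim and the upper bound. If $0<\diam X<1$, a small dilation lowers the energy. If all particles coincide, so does moving one of them to distance $1$.
\end{proof}

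In particular, it is enough to prove our diameter bounds for large $n$.

\subsection{Size of minimizers: Discrete setting}

Let $\gamma>-d$. If $\alpha\geq0$ we put $s=1/2$. Then $-k_\alpha(r)\leq r^{-s}/s$ in all cases, with equality if $\alpha<0$. Let $\Lambda(n)$ be $1$, $1+\log n$ or $n^{s/d-1}$ according as $s<d$, $s=d$ or $s>d$. The next estimate is classical, see~\cite{KS}.

\begin{lem}\label{lem:riesz}
If $k\geq2$ points $y_i$ lie in a closed ball of radius $r$, then $\sum_{i\neq j}|y_i-y_j|^{-s}\geq ck^2\Lambda(k)r^{-s}$.
\end{lem}
\begin{proof}
For $\rho\leq r$, split the ball into at most $C_1(r/\rho)^d$ cells of diameter at most $\rho$. By the Cauchy--Schwarz inequality, at least $k^2(\rho/r)^d/C_1-k$ ordered pairs are at distance at most $\rho$. This number is at least $k^2(\rho/r)^d/(2C_1)$ when $\rho\geq r(2C_1/k)^{1/d}$. Integration against $s\rho^{-s-1}d\rho$ gives the claim for large $k$. For bounded $k$, use that each term is at least $(2r)^{-s}$.
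\end{proof}

Put $R_n=\Lambda(n)^{1/(\gamma-\alpha)}$, which is comparable to $D_n$. If $X$ is a minimizer, then $Y=X/R_n=(y_1,\dots,y_n)$ minimizes the energy of the potential
\[
v(r)=k_\gamma(r)-k_\alpha(r)/\Lambda(n).
\]
We write $r_{ij}=|y_i-y_j|$ and $P_i=\sum_{j\neq i}v(r_{ij})$. To bound $P_i$ we relocate $y_i$ at random, away from the other particles, as in the separation estimates of~\cite{KS}.

\begin{lem}
There is a constant $C_*$ such that, with $U(r)=k_\gamma(r)+C_*r^{-s}$, for all $\rho\geq1$, $z\in\R^d$ and $i$,
\begin{align}
\min_jP_j&\leq(n-1)U(\rho),\label{eq:trial}\\
P_i&\leq\sum_{j\neq i}U(\rho+|y_j-z|).\label{eq:insert}
\end{align}
\end{lem}
\begin{proof}
Take $n$ points of a cubic lattice of spacing $c\rho n^{-1/d}$ that form a set of diameter at most $\rho$. At each of them, the sum of the powers $-s$ of the distances to the others is at most $C\rho^{-s}\sum_{k\leq n}(n/k)^{s/d}\leq C\rho^{-s}n\Lambda(n)$. Comparing energies gives~\eqref{eq:trial}.

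Let $G$ be the set of points of $B(z,\rho)$ at distance at least $\rho(2n)^{-1/d}$ from every $y_j$. It fills at least half of the ball. By minimality, $P_i\leq\sum_{j\neq i}v(|y-y_j|)$ for all $y\in G$, and we average this over $G$. We have $k_\gamma(|y-y_j|)\leq k_\gamma(\rho+|y_j-z|)$. If $|y_j-z|\geq2\rho$, then $|y-y_j|\geq(\rho+|y_j-z|)/3$. Otherwise the mean of $|y-y_j|^{-s}$ over $G$ is at most
\[
C\rho^{-d}\int_{\rho(2n)^{-1/d}}^{3\rho}r^{d-1-s}\,dr\leq C\Lambda(n)\rho^{-s}.
\]
In both cases this mean is at most $C\Lambda(n)(\rho+|y_j-z|)^{-s}$, and~\eqref{eq:insert} follows.
\end{proof}

\begin{thm}\label{thm:long}
Suppose that $\gamma>-d$ and $\alpha<\gamma$. Then every minimizer with $n\geq2$ particles satisfies $cD_n\leq\diam X\leq CD_n$.
\end{thm}
\begin{proof}
We must show that $c\leq\diam Y\leq C$. Along the way we prove that
\begin{equation}\label{eq:rep}
\sum_{j\neq i}r_{ij}^{-s}\leq Cn\Lambda(n)\quad\text{for all $i$, if }\alpha<0.
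\end{equation}

\underline{The case $\gamma>0$.} Here $v(r)\geq cr^\gamma-C$. By~\eqref{eq:trial}, some particle $z$ satisfies $\sum_j|y_j-z|^\gamma\leq Cn$. With this $z$ and $\rho=1$, \eqref{eq:insert} gives $P_i\leq Cn$ for every $i$. This implies~\eqref{eq:rep}, and also $\sum_jr_{ij}^\gamma\leq Cn$. So more than half of the particles lie in a ball of fixed radius around $y_i$. Any two of these balls meet, hence $\diam Y\leq C$.

\medskip
\underline{Short distances when $\gamma\leq0$.} Put $b=t$ if $\gamma<0$, and $b=\min(1,s)/2$ if $\gamma=0$. Then $b<\min(s,d)$ and $k_\gamma(1+r)-k_\gamma(r)\leq Cr^{-b}$. Let $T=\max_i\frac1n\sum_{j\neq i}r_{ij}^{-b}$. Taking $z=y_i$ and $\rho=1$ in~\eqref{eq:insert}, we get
\[
\sum_{j\neq i}r_{ij}^{-s}\leq Cn\Lambda(n)(1+T)\quad\text{for all }i.
\]
Let $r_k$ be the distance from a given particle to its $k$-th nearest neighbour. Sum the last inequality over this particle and its $k$ nearest neighbours. Lemma~\ref{lem:riesz} gives $k\Lambda(k)r_k^{-s}\leq Cn\Lambda(n)(1+T)$. Fix $p$ with $\max(1,s/d)<p<s/b$. Since $n\Lambda(n)\leq C(n/k)^pk\Lambda(k)$, we find
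\[
r_k^{-b}\leq C(1+T)^{b/s}(n/k)^\theta,\qquad\theta=pb/s<1.
\]
Summing over $k$ gives $T\leq C(1+T)^{b/s}$, so $T\leq C$ and~\eqref{eq:rep} holds. Summing over $k\leq|J|$ gives, for every set $J$ of indices not containing $i$,
\begin{equation}\label{eq:equi}
\sum_{j\in J}r_{ij}^{-b}\leq Cn(|J|/n)^{1-\theta}.
\end{equation}

\underline{The case $\gamma=0$.} Since $T\leq C$, we have $P_i\geq\sum_j\log(1+r_{ij})-Cn$. The argument for $\gamma>0$ now applies with $\log(1+r)$ in place of $r^\gamma$.

\medskip
\underline{The case $-d<\gamma<0$.} Suppose that $P_i\leq-c_1n$ with $c_1>0$. Then $\sum_{j\ne i}r_{ij}^{-t}\geq tc_1n$. If $C_2$ is large, the particles outside $B(y_i,C_2)$ contribute at most $tc_1n/2$ to this sum. By~\eqref{eq:equi}, the ball then contains at least $c_2n$ particles, where $c_2$ and $C_2$ depend on $c_1$.

Fix $\rho\geq1$ such that $U(r)\leq-r^{-t}/(2t)$ for $r\geq\rho$. By~\eqref{eq:trial}, the observation above applies to some particle $z$. With this $z$, all terms in~\eqref{eq:insert} are negative, and at least $cn-1$ of them are below $-c$. Thus $P_i\leq-cn$ for \emph{every} $i$ when $n$ is large. Hence there are constants $c_3,C_3$ such that every ball $B(y_i,C_3)$ contains at least $c_3n$ particles. We conclude as in~\cite{CCP,CP}. Since $R_n\geq1$, Lemma~\ref{lem:gap} provides at least $\diam Y/(2C_3+2)$ such balls that are disjoint. Therefore $\diam Y\leq(2C_3+2)/c_3$.

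\medskip
\underline{The lower bound.} For $\alpha>-d$ it is contained in Lemma~\ref{lem:gap}. For $\alpha\leq-d$, suppose that a closed ball of radius $r$ contains $k\geq2$ points of $Y$. By~\eqref{eq:rep} and Lemma~\ref{lem:riesz},
\begin{equation}\label{eq:morrey}
k\Lambda(k)\leq Cr^sn\Lambda(n).
\end{equation}
Taking $k=n$ and $r=\diam Y$ completes the proof.
\end{proof}

\subsection{Limits of minimizers: General measures}

\begin{thm}
Suppose that $\gamma>-d$ and $\alpha<\gamma$. Let $\mu_n=\frac1n\sum_i\delta_{x_i/D_n}$ be the rescaled empirical measures of minimizers with zero center of mass. They are supported in a fixed ball. Hence every subsequence has a further subsequence converging, weakly and in all Wasserstein distances of finite order, to a compactly supported probability measure $\mu$. If $\alpha>-d$, then $\mu$ minimizes $E[\cdot]$ among all probability measures. If $\alpha\leq-d$, then $\mu$ has a bounded density.
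\end{thm}
\begin{proof}
Only the last two claims need a proof. The first of them is known~\cite{CPT}, and we recall the standard argument. Sampling $n$ independent points from a probability measure $\nu$ shows that $I_n\leq2n(n-1)E[\nu]$. For $M>0$ the function $W_M=\min(W,M)$ is continuous, and $\iint W_M\,d\mu_nd\mu_n\leq I_n/n^2+M/n$. Letting $n\to\infty$ and then $M\to\infty$ gives $E[\mu]\leq E[\nu]$.

If $\alpha\leq-d$, then~\eqref{eq:morrey} gives $k/n\leq Cr^d$ whenever $k\geq\sqrt n$. Hence $\mu(B)\leq Cr^d$ for every open ball $B$ of radius $r$.
\end{proof}

\section{Diameter of global minimizers for $\gamma\leq-d$}

We now write
\[
t=d+\tau,\qquad H_m=\sum_{k=1}^mk^{-t/d},\qquad\sigma=\tfrac14\min(1,s-d).
\]
Configurations are identified with finite sets, and $I_0=I_1=0$. Sending two groups far apart shows that $I_{m+m'}\leq I_m+I_{m'}$.

A set $Z$ is \emph{separated} if its mutual distances are at least $1$. The $k$-th nearest neighbour of $x\in Z$ is then at distance at least $ck^{1/d}$. So for nonincreasing $f\geq0$,
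\begin{equation}\label{eq:sep}
\sum_{y\in Z\setminus\{x\}}f(|x-y|)\leq\sum_{1\leq k<|Z|}f(ck^{1/d}).
\end{equation}
All sums over separated sets are estimated in this way. When $0\leq\tau\leq\sigma/4$, the constants up to the end of the proof of Lemma~\ref{lem:gain} depend only on $d$ and $s$, unless they carry a subscript $\tau$ or $\beta$.

\subsection{Separation and subadditivity}

The first part of the next lemma is the usual closest-pair argument, see for instance~\cite{Bl}.

\begin{lem}\label{lem:sep}
There is $C_0\geq1$ such that the distances in a minimizer with $m$ particles are at least $(C_0H_m)^{-1/(s-t)}$. Moreover $I_m\leq-cmH_m^{s/(s-t)}$ for $m\geq2^d$.
\end{lem}
\begin{proof}
Let $r$ be the least distance, attained at a particle $x$. Sending $x$ to infinity cannot lower the energy. By~\eqref{eq:sep} and scaling, this gives $r^{-s}\leq Cr^{-t}H_m$.

For the second claim, place $\lfloor m^{1/d}\rfloor^d$ particles in a cubic array of spacing $b$, and send the others to infinity. In the array every $k$-th nearest neighbour is within distance $Cbk^{1/d}$. So its energy per particle is at most $Cb^{-s}-cb^{-t}H_m$. Take $b^{t-s}=cH_m/(2C)$.
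\end{proof}

By a volume count, Lemma~\ref{lem:sep} gives $\diam X\geq cD_n$ for all $\gamma\leq-d$.

Fix a large $n$. Put $h=C_0H_n$ if $\tau=0$, and $h=C_0H_\infty\geq d/\tau$ if $\tau>0$. Let $\delta=h^{-1/(s-t)}$. Until the end of Section~\ref{sec:crit} we take $\delta$ as the unit of length. That is, $E$ and $I_m$ refer to the potential
\[
v(r)=\delta^tw(\delta r)=hr^{-s}/s-r^{-t}/t.
\]
In these units, minimizers with $m\leq n$ particles are separated, and the restriction on $m$ is not needed if $\tau>0$. The gaps in their projections are at most $1/\delta$. Since $n$ is large, $H_m\geq ch$ for $m\geq n^{1/(3d)}$, and so
\begin{equation}\label{eq:bulk}
I_m\leq-chm\qquad\text{for }n^{1/(3d)}\leq m\leq n.
\end{equation}
Let $e(m)=\min_{1\leq k\leq m}I_k/k\leq0$. If $\tau>0$, its limit $e(\infty)$ is finite by~\eqref{eq:sep}. Finally let $R(m)=c_0m^{1/d}$, with $c_0$ so small that a cube of side $R(m)$ contains at most $m$ points of any separated set, for every $m\geq1$.

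\begin{lem}\label{lem:sub}
\emph{(i)} If $\tau>0$, $0<\beta<1$ and $\beta\leq\tau$, then $I_m\leq me(\infty)+C_\beta m^{1-\beta/d}$ for all $m$.

\emph{(ii)} If $\tau=0$, then $I_m\leq me(m)+Cm$ for all $m\leq n$.
\end{lem}
\begin{proof}
Let $m\leq M$, with $M\leq n$ in case (ii). Take a minimizer that realizes $e(M)$ and cut it along a randomly translated cubic grid of side $R(m)$. Two points $x,y$ fall in different cubes with probability at most $\min(1,\sqrt d|x-y|/R(m))$. Each piece has energy per particle at least $e(m)$. Since $-v(r)\leq r^{-t}/t$, we obtain
\[
e(m)-e(M)\leq C\sum_{k\leq M}k^{-t/d}\min\big(1,(k/m)^{1/d}\big).
\]
This is at most $C_\beta m^{-\beta/d}$ in case (i), and at most $C(1+\log(M/m))$ in case (ii).

Now put $m_0=m$. Choose $k\leq m_0$ with $I_k=ke(m_0)$, and let $m_1<m_0/2$ be the remainder of $m_0$ modulo $k$. Subadditivity gives $I_{m_0}\leq(m_0-m_1)e(m_0)+I_{m_1}$. Iterating until the remainder vanishes, we get
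\[
I_m\leq\sum_j(m_j-m_{j+1})e(m_j),\qquad m_j\leq2^{-j}m.
\]
The claims follow, because $\sum_jm_j^{1-\beta/d}\leq C_\beta m^{1-\beta/d}$ and $\sum_jm_j(1+\log(m/m_j))\leq Cm$.
\end{proof}

\subsection{The sharp bound at and below the critical exponent}\label{sec:crit}

Our next goal is to show that merging many minimizers lowers the energy by a definite amount. The difficulty is that a minimizer could a priori become more and more porous at large scales. We therefore follow its density from one scale to the next.

Let $\phi_\ell(z)=\ell^{-d}\phi(z/\ell)$ be the fundamental solution of $1-\ell^2\Delta$. It is a positive radial function of integral $1$, and
\begin{equation}\label{eq:phi}
\phi_\ell(z)+\ell|\nabla\phi_\ell(z)|\leq C\min\big(\ell^{-1}|z|^{1-d},\,\ell|z|^{-d-1}\big).
\end{equation}
By scaling there is $\kappa$, with $c\leq\kappa\leq C$, such that
\begin{equation}\label{eq:mix}
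\frac{|z|^{-t}}t=\kappa\int_0^\infty\phi_\ell(z)\,\frac{d\ell}{\ell^{1+\tau}}.
\end{equation}
For a minimizer $X$ with $m\leq n$ particles, the mean density at scale $\ell$ is
\[
q(\ell)=\frac1m\sum_{x\neq y\in X}\phi_\ell(x-y).
\]
From~\eqref{eq:sep} and~\eqref{eq:phi} we get
\begin{equation}\label{eq:q}
q(\ell)\leq C\min\big(\ell,\,1,\,m^{1/d}/\ell\big).
\end{equation}

The next lemma says that any drop of $q$ can be turned into a gain of energy. Its second step is the classical Neumann bracketing. This plays the role of the chessboard estimate for reflection positive interactions~\cite{FILS}, used for ground states for instance in~\cite{GLL}.

\begin{lem}\label{lem:refl}
For $M\geq m$, $R=R(M)$ and $1\leq\lambda\leq R$,
\[
\kappa\int_\lambda^R\big(q(\lambda)-q(\ell)-C\lambda^{-\sigma}\big)_+\frac{d\ell}{\ell^{1+\tau}}
\leq\frac{I_m}m-e(M)+Ch\lambda^{-\sigma}+CR^{-\tau}.
\]
\end{lem}
\begin{proof}
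\underline{Step 1: cutting.} Let $b=\sqrt\lambda$. By averaging over translations, we find a cubic grid of side $b$ such that the distances $d_x$ from the particles to its hyperplanes satisfy
\begin{equation}\label{eq:grid}
\sum_{x\in X}(1+d_x)^{-2\sigma}\leq Cmb^{-2\sigma}=Cm\lambda^{-\sigma}.
\end{equation}
Let $X'=\{x\in X:d_x\geq1/2\}$ and $q'(\ell)=\frac1m\sum_{x\neq y\in X'}\phi_\ell(x-y)$. At most $Cm\lambda^{-\sigma}$ particles have been removed. By~\eqref{eq:sep}, the attraction felt by each of them is at most $Ch$. Hence
\begin{equation}\label{eq:del}
E(X')\leq I_m+Chm\lambda^{-\sigma},\qquad q-C\lambda^{-\sigma}\leq q'\leq q.
\end{equation}
For each cube $Q$ of the grid, let $Z_Q$ be the orbit of $X'\cap Q$ under the group generated by the reflections in the hyperplanes of the grid. This set is periodic and separated. We write $\sum^*$ for the sum over all $Q$, all $x\in X'\cap Q$ and all $y\in Z_Q\setminus\{x\}$, and put
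\[
q^*(\ell)=\frac1m\sum\nolimits^*\phi_\ell(x-y).
\]

\underline{Step 2: reflection increases the density.} We claim that $q^*\geq q'$. Let $f$ be smooth, with compact support disjoint from the grid. Let $f_Q$ be the extension of $f|_Q$ by even reflections. Then $\phi_\ell*f_Q$ solves $u-\ell^2\Delta u=f$ in $Q$ with Neumann boundary conditions. Therefore
\begin{align*}
\int f\,(\phi_\ell*f)&=\max_{u\in H^1(\R^d)}\int\big(2fu-u^2-\ell^2|\nabla u|^2\big)\\
&\leq\sum_Q\max_{u\in H^1(Q)}\int_Q\big(2fu-u^2-\ell^2|\nabla u|^2\big)=\sum_Q\int_Qf\,(\phi_\ell*f_Q).
\end{align*}
Take for $f$ a radial mollification of $\sum_{x\in X'}\delta_x$. The self-interaction terms are the same on both sides. Cancelling them and removing the mollification proves the claim.

Next, for $x\in Z_Q$ and $\ell\geq b$ we have
\[
\Big|\sum_{y\in Z_Q\setminus\{x\}}\phi_\ell(x-y)-\frac{|X'\cap Q|}{b^d}\int\phi_\ell\Big|\leq\frac{Cb}\ell.
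\]
Indeed, every cube contains exactly $|X'\cap Q|\leq Cb^d$ points of $Z_Q$. By~\eqref{eq:phi}, the cubes within distance $b$ of $x$ contribute at most $Cb/\ell$ to each term. On the other cubes we compare the sum with the integral by the gradient bound in~\eqref{eq:phi}, whose right-hand side has integral $C$.

It follows that $q^*(\ell)\geq q^*(\lambda)-C\lambda^{-1/2}$ for $\ell\geq\lambda$. Together with $q^*\geq q'$ and~\eqref{eq:del}, this gives
\begin{equation}\label{eq:qstar}
q^*(\ell)-q'(\ell)\geq\big(q(\lambda)-q(\ell)-C\lambda^{-\sigma}\big)_+\qquad\text{for }\ell\geq\lambda.
\end{equation}

\underline{Step 3: finite competitors.} Each set $Z=Z_Q\cap(z+[0,R)^d)$ has at most $M$ points, so $E(Z)\geq e(M)|Z|$. Average over $z$ in a period cell and sum over $Q$. The function $\chi(z)=\prod_k(1-|z_k|/R)_+$ is even in each coordinate, so we obtain
\begin{equation}\label{eq:window}
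\sum\nolimits^*\chi(x-y)v(|x-y|)\geq e(M)|X'|\geq e(M)m.
\end{equation}
Let $\mathcal R=\frac hs\sum_{x\neq y\in X'}|x-y|^{-s}$. For $x\in X'\cap Q$, the sum of $|x-y|^{-s}$ over $y\in Z_Q\setminus Q$ is at most $C(1+d_x)^{d-s}$. By~\eqref{eq:grid}, the repulsive part of the left-hand side of~\eqref{eq:window} is thus at most $\mathcal R+Chm\lambda^{-\sigma}$.

For the attractive part, let $G(z)=\kappa\int_0^R\phi_\ell(z)\ell^{-1-\tau}d\ell$. Then $G\leq|z|^{-t}/t$ and $G\leq CR^{1-\tau}|z|^{-d-1}$. Since $1-\chi\leq\min(1,\sqrt d|z|/R)$,
\[
\chi(z)\frac{|z|^{-t}}t\geq G(z)-C\min\big(R^{-1}|z|^{1-t},\,R^{1-\tau}|z|^{-d-1}\big).
\]
The last term sums to at most $CR^{-\tau}$ over a separated set. So~\eqref{eq:window} yields
\[
e(M)\leq\frac{\mathcal R}m-\kappa\int_0^Rq^*(\ell)\frac{d\ell}{\ell^{1+\tau}}+Ch\lambda^{-\sigma}+CR^{-\tau}.
\]
On the other hand, \eqref{eq:mix}, \eqref{eq:q} and $R\geq c_0m^{1/d}$ give
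\[
\frac{E(X')}m\geq\frac{\mathcal R}m-\kappa\int_0^Rq'(\ell)\frac{d\ell}{\ell^{1+\tau}}-CR^{-\tau}.
\]
Subtract these inequalities, and use~\eqref{eq:del}, \eqref{eq:qstar}, and $q^*\geq q'$ on $(0,\lambda)$.
\end{proof}

\begin{lem}\label{lem:gain}
There is $\varepsilon_0=\varepsilon_0(d,s)\in(0,\sigma/4]$ such that the following holds for $0\leq\tau<\varepsilon_0$, $n$ large and $n^{1/(3d)}\leq m\leq n$.

\emph{(i)} If $\tau>0$, then $I_m\geq me(\infty)+c_\tau m^{1-\tau/d}$.

\emph{(ii)} If $\tau=0$, then $I_m\geq m\big(e(M)+c\log(M/m)-C\big)$ for all $M\geq m$.
\end{lem}
\begin{proof}
Taking $\varepsilon_0$ small and $n$ large makes $h$ as large as we wish. By~\eqref{eq:bulk} and~\eqref{eq:mix},
\[
\int_0^\infty q(\ell)\frac{d\ell}{\ell^{1+\tau}}\geq ch.
\]
By~\eqref{eq:q}, the ranges $\ell\leq e^{c_1h}$ and $\ell\geq m^{1/d}$ contribute at most $C(1+c_1h)$. For a small constant $c_1$ and large $h$, this is less than $ch/2$. Moreover $\int_1^{m^{1/d}}\ell^{-1-\tau}d\ell\leq H_m\leq h$. Hence there is a scale $\lambda_0$ with
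\[
e^{c_1h}\leq\lambda_0\leq m^{1/d},\qquad q(\lambda_0)\geq c_2>0.
\]
By~\eqref{eq:q} there is also $C_2\geq2$ such that $q(\ell)\leq c_2/4$ for $\ell\geq\ell_*:=C_2m^{1/d}$.

\medskip
\underline{The case $\tau=0$.} If $R(M)\leq\ell_*$, then $M/m$ is bounded and (ii) follows from $I_m\geq me(M)$. Otherwise apply Lemma~\ref{lem:refl} with $\lambda=\lambda_0$. For large $h$ we have $h\lambda_0^{-\sigma}\leq1$, and the positive part in the integral is at least $c_2/2$ on $[\ell_*,R(M)]$. This gives (ii).

\medskip
\underline{The case $\tau>0$.} Put $\Theta=I_m/m-e(\infty)\geq0$ and let $M\to\infty$ in Lemma~\ref{lem:refl}. Given $\lambda_j<\ell_*$, set $\ell_j=\min(\lambda_j^2,\ell_*)$. Use the lemma with $\lambda=\lambda_j$, keeping only the integral over $[\ell_j,2\ell_j]$. We find $\lambda_{j+1}\in[\ell_j,2\ell_j]$ with
\[
q(\lambda_j)-q(\lambda_{j+1})\leq C\lambda_j^{-\sigma}+C\ell_j^\tau\big(\Theta+h\lambda_j^{-\sigma}\big)\leq Ch\lambda_j^{-\sigma/2}+C\ell_j^\tau\Theta,
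\]
because $2\tau\leq\sigma/2$. Stop at the first $J$ with $\lambda_J\geq\ell_*$. Except possibly at the last step, both $\lambda_j$ and $\ell_j$ at least double each time. Summing over $j<J$, we obtain
\[
\tfrac34c_2\leq Che^{-c_1\sigma h/2}+C_\tau\ell_*^\tau\Theta.
\]
The first term on the right is at most $c_2/4$ when $h$ is large, and (i) follows.
\end{proof}

\begin{thm}\label{thm:crit}
Suppose that $\alpha<-d$ and $-d-\varepsilon_0<\gamma\leq-d$. Then every minimizer with $n\geq2$ particles satisfies $cD_n\leq\diam X\leq CD_n$. For minimizers with zero center of mass, the measures $\frac1n\sum_i\delta_{x_i/D_n}$ are supported in a fixed ball, and all their weak limits as $n\to\infty$ are bounded probability densities.
\end{thm}
\begin{proof}
In our units it suffices to prove that $\diam X\leq Cn^{1/d}$. The other claims then follow because $X$ is separated.

\medskip
\underline{Step 1: strict subadditivity.} There is an integer $k$, independent of $n$, with the following property. If $m\geq n^{1/(3d)}$, $m_1,\dots,m_k\in[m,2m]$ and $M=\sum_jm_j\leq n$, then
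\begin{equation}\label{eq:strict}
\sum_{j=1}^kI_{m_j}-I_M\geq m^{1-\tau/d}.
\end{equation}
Indeed, apply Lemma~\ref{lem:gain} to each $I_{m_j}$ and Lemma~\ref{lem:sub} to $I_M$. If $\tau>0$, we take $\beta=\tau$ and find that the left-hand side is at least $(ck-Ck^{1-\tau/d})m^{1-\tau/d}$. If $\tau=0$, it is at least $M(c\log(k/2)-C)$. So any large $k$ works. We also fix an odd integer $K$ with
\begin{equation}\label{eq:K}
(K-3)/2\geq k(2d\log_2K+1).
\end{equation}

\underline{Step 2: a thin slab.} Let $L=\diam X=Dn^{1/d}$, and assume that $D\geq1$. Choose coordinates such that the first coordinates of the particles span $J_0=[0,L]$. For an interval $J$, let $N(J)$ be the number of particles with first coordinate in $J$.

Given $J_j$, divide it into $K$ equal closed intervals. Call them \emph{inner}, except for the first and the last. If an inner one contains at most $K^{-2d}N(J_j)$ particles, call it $J_{j+1}$. Otherwise stop. Along this sequence,
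\begin{equation}\label{eq:thin}
N(J_j)\leq nK^{-2dj},\qquad\text{hence}\qquad N(J_j)^{1/d}\leq K^{-j}|J_j|/D.
\end{equation}
The gaps are at most $1/\delta$, which is bounded by a power of $\log n$. So, for large $n$, every interval in $J_0$ of length at least $n^{1/(2d)}/K$ contains at least $n^{1/(3d)}$ particles. If the sequence reached the first $j$ with $K^j>n^{1/(2d)}$, then $J_j$ would be such an interval, and yet empty by~\eqref{eq:thin}. Hence it stops at some $J=J_i$ with $K^i\leq n^{1/(2d)}$. Put $N=N(J)$. Each inner subinterval of $J$ contains at least $\max(K^{-2d}N,n^{1/(3d)})$ particles.

\medskip
\underline{Step 3: cheap cuts.} Choose a uniformly random point in each of the subintervals of $J$ numbered $2,4,\dots,K-1$. The slabs between consecutive points cut out $(K-3)/2$ groups $A$ of particles, and each slab contains a whole inner subinterval. Put
\[
V=\sum_A\sum_{x\in A}\sum_{y\in X\setminus A}|x-y|^{-t}.
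\]
Two particles $x,y$ have a cut between them with probability at most $K|x-y|/|J|$. By~\eqref{eq:sep} and~\eqref{eq:thin}, the expected contribution to $V$ of the $y$ with first coordinate in $J$ is at most
\[
CK|J|^{-1}N\cdot N^{(1-\tau)/d}\leq CD^{-1}N^{1-\tau/d}.
\]
If the first coordinate of $y$ is in $J_j\setminus J_{j+1}$ with $j<i$, then $|x-y|\geq|J_j|/K^2$. This is because all groups lie over inner subintervals of $J_{j+1}$. By~\eqref{eq:thin} and $|J_j|\geq|J|\geq N^{1/d}$, these $y$ contribute at most
\[
NK^{2t}\sum_{j<i}N(J_j)|J_j|^{-d-\tau}\leq CD^{-d}N^{1-\tau/d}.
\]
We can therefore fix the cuts so that $V\leq CD^{-1}N^{1-\tau/d}$.

The sizes of the groups lie in $[K^{-2d}N,N]$. By~\eqref{eq:K}, some $k$ of them have sizes $m_1,\dots,m_k\in[m,2m]$, where $m\geq\max(K^{-2d}N,n^{1/(3d)})$. Let $M=\sum_jm_j$, and let $B$ be the rest of $X$. Then
\[
E(B)+\sum_jI_{m_j}-2V\leq E(X)=I_n\leq E(B)+I_M.
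\]
With~\eqref{eq:strict} we get $(K^{-2d}N)^{1-\tau/d}\leq2V\leq CD^{-1}N^{1-\tau/d}$. Thus $D\leq C$.
\end{proof}

\subsection{A sublinear bound for Lennard-Jones type potentials}

We return to the original units and assume that $d\geq3$ and $\gamma<-d$. Let $e_\infty=\inf_kI_k/k$. For a finite set $Y$, put
\[
F(Y)=E(Y)-e_\infty|Y|\geq0.
\]
Let $X$ be a minimizer with $n$ particles. Its distances are at least the constant $\delta$. By Lemma~\ref{lem:sub},
\begin{equation}\label{eq:excess}
F(X)\leq C_\beta n^{1-\beta/d}\qquad\text{for }0<\beta<\min(1,\tau).
\end{equation}
If $X$ were too long, we could assemble copies of it into a set with $F<0$.

Let $L=\diam X$. We may assume that $0\in X$ and that the first coordinates span $[0,L]$. For a large constant $A$, put
\[
a=n/L>1,\qquad r=(Aa^2\log n)^{1/(d-2)},\qquad\ell=Aar^2.
\]
The constants $c,C$ do not depend on $A$ until it is fixed. Suppose that $L\geq2\ell$, and consider the slabs $\{(k-1)\ell<x\cdot e_1<k\ell\}$ for integers $1\leq k\leq L/\ell$. Call a slab \emph{light} if it contains at most $4a\ell$ particles. There are at least $L/(4\ell)$ light slabs. The \emph{core} of a light slab is the set of particles in its middle third.

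Given a finite set $Y$ and $z\in\R^d$, we count collisions and encounters. Let $\col(Y,z)$ be the number of points of $X+z$ at distance less than $1$ from $Y$. Let $\enc(Y,z)$ be the number of cores whose translate by $z$ is at distance at most $r$ from $Y$.

\begin{lem}\label{lem:bend}
If $A$ is large, then for all $Y$ and $z$ there is a set $Y'\supset Y$ with $|Y'|\leq|Y|+n$ and
\[
F(Y')\leq F(Y)+F(X)+C\col(Y,z)-|w(1)|\enc(Y,z).
\]
\end{lem}
\begin{proof}
We may take $z=0$. Call a particle of $X$ \emph{good} if its distance to $Y$ is at least $1$. Let $g$ be the number of cores containing a good particle $x$ within distance $r$ of some $y\in Y$. Then $g\geq\enc(Y,0)-\col(Y,0)$.

In each of these $g$ slabs, choose such a pair $x,y$. Let $\psi$ be the piecewise linear function of the first coordinate that equals $1$ on the middle third and vanishes outside the slab. Move each particle $x'$ of the slab by $\vartheta\psi(x')(y-x)$. Here $\vartheta\in[0,1)$ is the first value at which some good particle of the slab is at distance exactly $1$ from $Y$. It exists because $\vartheta=1$ would take $x$ to $y$.

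The total displacement $u$ has Lipschitz constant at most $3r/\ell\leq1/2$. Now $X$ is a critical point of $E$, and $|D^2W(\zeta)|\leq C|\zeta|^{-t-2}$ for $|\zeta|\geq\delta/2$. At most $4a\ell g$ particles move. By Taylor's formula, the energy of $X$ increases by at most
\[
C\sum_{x\neq x'\in X}\frac{|u(x)-u(x')|^2}{|x-x'|^{t+2}}\leq C\frac{r^2}{\ell^2}\,a\ell g=\frac{Cg}A\leq|w(1)|g.
\]
Next delete the particles that are not good. The distances in the deformed copy are at least $\delta/2$, so this raises $F$ by at most $C\col(Y,0)$. Let $Y'$ be the union of $Y$ and the remaining particles. These are at distance at least $1$ from $Y$, and at least $g$ of them are at distance exactly $1$. Since $w<0$ on $[1,\infty)$, their interaction with $Y$ is at most $-2|w(1)|g$. Adding the three estimates proves the lemma.
\end{proof}

\begin{thm}\label{thm:LJ}
Suppose that $d\geq3$ and $\alpha<\gamma<-d$. For every
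\[
0<\theta<\frac{d-2}{2d^2}\min(1,-\gamma-d)
\]
there is $C_\theta$ such that every minimizer with $n\geq2$ particles satisfies
\[
cn^{1/d}\leq\diam X\leq C_\theta n^{1-\theta}.
\]
In particular, optimal Lennard-Jones clusters in $\R^3$ have diameter $O(n^{17/18+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}
\begin{proof}
The lower bound was noted after Lemma~\ref{lem:sep}. For the upper bound, assume first that $L\geq2\ell$.

\medskip
\underline{Step 1: a random scaffold.} By Lemma~\ref{lem:gap}, $X$ contains points $\eta_1,\dots,\eta_Q$, with $Q=\lfloor L/(4r)\rfloor$, whose first coordinates increase by at least $3r$ at each step. Likewise each core contains such points $\xi_1,\dots,\xi_P$, with $P=\lfloor\ell/(15r)\rfloor$. Choose $\Omega\geq2L+r$ so large that $p=(r/(2\Omega))^d$ satisfies $PQp\leq1$. Then choose an integer $N$ with $1\leq NPQp\leq2$. For large $A$,
\begin{equation}\label{eq:nu}
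\nu:=\frac{Nn}{\Omega^d}\leq\frac{Cn}{PQr^d}\leq\frac C{Aa\ell\log n}\leq\frac12.
\end{equation}

Take independent random motions $T_kx=z_k+O_kx$, $1\leq k\leq N$, with $z_k$ uniform in $B(0,2\Omega)$ and $O_k$ an independent uniform rotation. Form the union of the copies $T_kX$, and delete every point at distance less than $1$ from another copy. Call the result $Y_0$. Given $T_k$, each point of $T_kX$ is deleted with probability at most $\nu$. The remaining interactions between different copies are negative. Hence
\begin{equation}\label{eq:Y0}
\EE F(Y_0)\leq N\big(F(X)+Cn\nu\big).
\end{equation}

\underline{Step 2: encounters are frequent.} Fix $z\in B(0,\Omega)$ and a core. Let $S$ count the triples $(i,j,k)$ with $|\xi_i+z-T_k\eta_j|\leq r$. Let $S'\leq S$ count those for which $T_k\eta_j$ is not deleted. Given $O_k$, each triple occurs with probability exactly $p$. So $\EE S=NPQp\in[1,2]$ and $\EE S'\geq1/2$.

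We now bound $\EE S^2$. Triples with different $k$ are independent, and for given $j,k$ at most one $i$ can occur. If $(i,j,k)$ and $(i',j',k)$ both occur with $j\neq j'$, then
\[
|O_k(\eta_{j'}-\eta_j)-(\xi_{i'}-\xi_i)|\leq2r.
\]
Let $\rho=|\eta_{j'}-\eta_j|\geq3r|j-j'|$. Given $i,j,j'$, this inequality is possible for at most $C\rho/r$ indices $i'$. For each of them it has probability at most $C(r/\rho)^{d-1}$. Since $d\geq3$,
\[
\EE S^2\leq(\EE S)^2+\EE S\,\Big(1+C\sum_{j=1}^Qj^{2-d}\Big)\leq C\log n.
\]
By the Cauchy--Schwarz inequality, $S'>0$ with probability at least $(\EE S')^2/\EE S^2\geq c/\log n$. Let $\mathcal N$ be the average of $\enc(Y_0,z)$ over $z\in B(0,\Omega)$. Summing over the cores, we get
\begin{equation}\label{eq:enc}
\EE\mathcal N\geq\frac{cL}{\ell\log n}.
\end{equation}

\underline{Step 3: adding bent copies.} Fix a realization of $Y_0$, and let $Y\supset Y_0$ have at most $2Nn$ points. Over $z\in B(0,\Omega)$, the average of $\col(Y,z)$ is at most $2n\nu$, and that of $\enc(Y,z)$ is at least $\mathcal N$. So for a suitable $z$, Lemma~\ref{lem:bend} increases $F$ by at most $F(X)+Cn\nu-|w(1)|\mathcal N$. Doing this $N$ times, starting from $Y_0$, gives
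\[
0\leq F(Y_0)+N\big(F(X)+Cn\nu-|w(1)|\mathcal N\big).
\]
Take expectations and use~\eqref{eq:nu}--\eqref{eq:enc}. We find
\[
2F(X)\geq\Big(c-\frac CA\Big)\frac L{\ell\log n}.
\]
Now fix $A$ large. By~\eqref{eq:excess}, $L\leq C_\beta\,\ell\,n^{1-\beta/d}\log n$, and this also holds trivially if $L<2\ell$. Since $L=n/a$ and $a\ell\log n=r^d$, it reads $n^{\beta/d}\leq C_\beta r^d$. By the definition of $r$,
\[
\frac nL=a\geq c_\beta\,n^{\frac{\beta(d-2)}{2d^2}}(\log n)^{-1/2}.
\]
Taking $\beta$ close to $\min(1,\tau)$ proves the theorem.
\end{proof}

\section{Further remarks}

\begin{rem}[One dimension]
If $d=1$ and $\gamma<-1$, Lemmas~\ref{lem:gap} and~\ref{lem:sep} give $cn\leq\diam X\leq n$. So on the line, \eqref{eq:Dn} is the exact order of the diameter for every pair $\alpha<\gamma$. Confinement holds exactly for $\alpha>-1$. For $\alpha\leq-1$ the minimizers spread, at a rate that is nonincreasing in $\gamma$, as the simulations of~\cite{CCH} suggested. The lower bound $cn^{1+2/\alpha}$ proved there is of strictly smaller order than $D_n$.
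\end{rem}

\begin{rem}[What remains open]
For $d\geq2$ and $\gamma\leq-d-\varepsilon_0$ we expect the diameter to be of order $n^{1/d}$, but we have not proved it. In this range we have Theorem~\ref{thm:LJ} if $d\geq3$, and only the linear bound if $d=2$. The constant $\varepsilon_0$ is small, and Theorem~\ref{thm:crit} does not cover the classical Lennard-Jones potential. Its proof uses $\tau<\varepsilon_0$ to find a large scale at which a minimizer is still dense, and to make the gain from the attractive tail dominate the errors at the cuts.
\end{rem}

\end{document}
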